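\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\DD}{D}
\newcommand{\grHom}{{}^*\!\Hom}
\newcommand{\grExt}{{}^*\!\Ext}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Top de Rham cohomology and quotients of graded $\D$-modules}
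\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the following theorem of Switala and Zhang. If $M$ is a graded $\D$-module over $R=k[x_1,\ldots,x_n]$, with $k$ of characteristic zero, and $H^n_{dR}(M)$ is finite-dimensional, then its dimension is the largest $s$ such that $M$ maps onto $E^s$, where $E=H^n_{(x_1,\ldots,x_n)}(R)$. We write down the surjection by a formula and find preimages with the Euler operator. No duality theory or homological algebra is involved. The same formula proves the theorem of Hartshorne and Polini over formal power series rings, for all finitely generated $\D$-modules and without van den Essen's results.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $k$ of characteristic zero. Let $R$ be $k[x_1,\ldots,x_n]$ or $k[[x_1,\ldots,x_n]]$, let $\fm=(x_1,\ldots,x_n)$, and let $\D=R\langle\partial_1,\ldots,\partial_n\rangle$, where $\partial_i=\partial/\partial x_i$. The top de Rham cohomology of a left $\D$-module $M$ is the $k$-space
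\[
H^n_{dR}(M)=M/\partial M,\qquad\text{where}\quad \partial M=\partial_1M+\cdots+\partial_nM.
\]
Hartshorne and Polini discovered that this space controls the quotients of $M$ that are direct sums of copies of $E=H^n_{\fm}(R)$.

\begin{thm}[{\cite[Theorem 5.1 and Corollary 5.2]{HP}}]\label{hp}
If $R=k[[x_1,\ldots,x_n]]$ and $M$ is holonomic, then
\begin{equation}\label{max}
\dim_kH^n_{dR}(M)=\max\{s\in\NN\mid\text{there is a $\D$-linear surjection } M\to E^s\}.
\end{equation}
\end{thm}

They used this to find the simple components of the local cohomology modules attached to a nonsingular projective variety. Over the polynomial ring, \eqref{max} can fail for holonomic modules \cite[Example 6.1]{HP}. The main result of Switala and Zhang's paper \cite{SZ} is that a grading restores it.

\begin{thm}[{\cite[Theorem 3.16]{SZ}}]\label{sz}
If $R=k[x_1,\ldots,x_n]$, then \eqref{max} holds for every graded $\D$-module $M$ with $\dim_kH^n_{dR}(M)<\infty$.
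\end{thm}

Their proof has four stages. They make the graded Matlis dual $\DD(M)$ into a $\D$-module, prove a duality between the de Rham cohomology of $M$ and that of $\DD(M)$, embed a free $R$-module in $\DD(M)$ using $H^0_{dR}(\DD(M))$, and return to $M$ through the double dual \cite[Proposition 3.6, Theorem 3.11, Lemmas 2.3 and 3.15]{SZ}.

In this paper we replace all four stages by one calculation in the monomial basis of $E$. Write $[m]$ for the class of $m\in M$ in $H^n_{dR}(M)$. The following statement contains Theorem \ref{sz}.

\begin{bigthm}\label{main}
Let $R=k[x_1,\ldots,x_n]$, let $M$ be a graded $\D$-module, and let $s\in\NN$. There is a $\D$-linear surjection $M\to E^s$ if and only if $s\leq\dim_kH^n_{dR}(M)$. If this dimension is finite, then
\[
M\longrightarrow E\otimes_kH^n_{dR}(M),\qquad
m\longmapsto\sum_{\alpha\in\NN^n}x_1^{-\alpha_1-1}\cdots x_n^{-\alpha_n-1}\otimes[x^\alpha m]
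\]
is a well-defined $\D$-linear surjection.
\end{bigthm}

The sum is finite for reasons of degree, the map is $\D$-linear by a shift of indices, and it is surjective because a polynomial in the Euler operator isolates the term $\alpha=0$. Only the first of these steps uses the grading, so the argument also applies to power series.

\begin{bigthm}\label{formal}
Let $R=k[[x_1,\ldots,x_n]]$, let $M$ be a finitely generated $\D$-module, and let $s\in\NN$. There is a $\D$-linear surjection $M\to E^s$ if and only if $s\leq\dim_kH^n_{dR}(M)$.
\end{bigthm}

A holonomic module has finite length, which bounds $s$. Thus Theorem \ref{formal} implies Theorem \ref{hp}, including the finiteness of $\dim_kH^n_{dR}(M)$.

The closest earlier argument is that of Hartshorne and Polini, and the components of our map are the maps they use. They pass from continuous functionals on $M$ to maps $M\to E$ by a correspondence of Grothendieck \cite[IV, Remarque 5.5]{SGA2}, developed by Switala \cite{Swi}, and show that functionals vanishing on $\partial M$ give $\D$-linear maps \cite[Propositions 5.4 and 5.5]{HP}. They obtain surjectivity from the simplicity of $E$, and continuity by extending methods of van den Essen \cite[Proposition 5.13]{HP}. Our contribution is to notice that a grading makes continuity automatic, and that linearity and surjectivity can be read off once the map is written out. Separating eigenvectors of the Euler operator is a classical device: it appears in the usual proof of Kashiwara's equivalence \cite[\S 1.6]{HTT}, and K\"allstr\"om \cite{Kal} uses related ``Pochhammer'' operators. We do not assume any of these results.

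Section \ref{prelims} fixes notation, and section \ref{graded} contains the whole proof of Theorem \ref{main}. The other two sections are supplements: section \ref{powerseries} proves Theorem \ref{formal}, and section \ref{other} recovers the results of \cite{SZ} on the remaining de Rham cohomology spaces.

\section{Preliminaries}\label{prelims}

In this section $R$ is either of the two rings above. Modules are left modules, and $V^\vee=\Hom_k(V,k)$. For $\alpha\in\NN^n$ we use the multi-index notation $x^\alpha$, $\partial^\alpha$ and $|\alpha|=\alpha_1+\cdots+\alpha_n$, and $\varepsilon_i$ is the $i$th unit vector.

\subsection{The module $E$}
The inverse monomials $e_\alpha=x_1^{-\alpha_1-1}\cdots x_n^{-\alpha_n-1}$, for $\alpha\in\NN^n$, form a $k$-basis of $E$, and
\begin{equation}\label{action}
x_ie_\alpha=\begin{cases}e_{\alpha-\varepsilon_i}&\text{if }\alpha_i>0,\\0&\text{if }\alpha_i=0,\end{cases}
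\qquad\qquad
\partial_ie_\alpha=-(\alpha_i+1)\,e_{\alpha+\varepsilon_i}.
\end{equation}
Since $k$ has characteristic zero, $e_0$ generates $E$ over $\D$, and $\partial E$ is the span of the $e_\alpha$ with $\alpha\neq0$. In particular $E/\partial E\cong k$. By \eqref{action}, the Euler operator $\theta=\partial_1x_1+\cdots+\partial_nx_n$ satisfies
\begin{equation}\label{euler}
\theta e_\alpha=-|\alpha|\,e_\alpha.
\end{equation}
For a $k$-space $V$, we let $\D$ act on $E\otimes_kV$ through the first factor. Thus $E\otimes_kV\cong E^s$ if $\dim_kV=s$.

\subsection{Gradings and continuity}
Over the polynomial ring, a \emph{graded $\D$-module} is a $\D$-module with a $k$-space decomposition $M=\bigoplus_{l\in\mathbb{Z}}M_l$ such that $x_iM_l\subseteq M_{l+1}$ and $\partial_iM_l\subseteq M_{l-1}$ for all $i$ and $l$. Over either ring, we use the following terminology from \cite{HP}.

\begin{definition}
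A $k$-linear map $\pi$ from a $\D$-module $M$ to a $k$-space is \emph{continuous} if for each $m\in M$ there is an $N\in\NN$ with $\pi(\fm^Nm)=0$.
\end{definition}

\section{Quotients of graded $\D$-modules}\label{graded}

In this section $R=k[x_1,\ldots,x_n]$.

\begin{prop}\label{key}
Let $M$ be a $\D$-module, $V$ a $k$-space, and $\pi:M\to V$ a continuous $k$-linear map. Then
\[
\Phi_\pi:M\to E\otimes_kV,\qquad\Phi_\pi(m)=\sum_{\alpha\in\NN^n}e_\alpha\otimes\pi(x^\alpha m)
\]
is $R$-linear. If $\pi(\partial M)=0$, then $\Phi_\pi$ is $\D$-linear and its image is $E\otimes_k\pi(M)$.
\end{prop}

\begin{proof}
Fix $m\in M$ and choose $N$ with $\pi(\fm^Nm)=0$. The terms with $|\alpha|\geq N$ vanish, so the sum is finite. By \eqref{action},
\[
x_i\Phi_\pi(m)=\sum_{\alpha_i>0}e_{\alpha-\varepsilon_i}\otimes\pi(x^\alpha m)=\sum_\beta e_\beta\otimes\pi(x^\beta x_im)=\Phi_\pi(x_im).
\]
Now suppose that $\pi(\partial M)=0$. Since $x^\alpha\partial_im=\partial_i(x^\alpha m)-\partial_i(x^\alpha)m$, we get
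\[
\Phi_\pi(\partial_im)=-\sum_{\alpha_i>0}\alpha_ie_\alpha\otimes\pi(x^{\alpha-\varepsilon_i}m)
=-\sum_\beta(\beta_i+1)e_{\beta+\varepsilon_i}\otimes\pi(x^\beta m)=\partial_i\Phi_\pi(m).
\]
Hence $\Phi_\pi$ is $\D$-linear. By \eqref{euler}, the operator $P=\prod_{j=1}^N(1+\theta/j)$ fixes $e_0$ and kills $e_\alpha$ for $1\leq|\alpha|\leq N$. Therefore
\[
\Phi_\pi(Pm)=P\,\Phi_\pi(m)=e_0\otimes\pi(m).
\]
As $m$ varies, these elements generate $E\otimes_k\pi(M)$ over $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $\D$-linear surjection $M\to E^s$ induces a surjection $M/\partial M\to(E/\partial E)^s\cong k^s$, so $s\leq\dim_kH^n_{dR}(M)$.

Conversely, let $s\leq\dim_kH^n_{dR}(M)$. The subspace $\partial M$ is graded, so $M/\partial M$ has a homogeneous basis. Factoring out all but $s$ of the basis vectors gives a graded space $V$ of dimension $s$ and a degree-preserving surjection $\pi:M\to V$ with $\pi(\partial M)=0$. Since $V_l=0$ for $l\gg0$ and multiplication by $\fm^N$ raises degrees by at least $N$, the map $\pi$ is continuous. By Proposition \ref{key}, $\Phi_\pi$ is a $\D$-linear surjection onto $E\otimes_kV\cong E^s$. When $s=\dim_kH^n_{dR}(M)$, it is the map displayed in the theorem.
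\end{proof}

\begin{example}
Let $n=1$ and $M=k[x,x^{-1}]$. Then $H^1_{dR}(M)$ has basis $[x^{-1}]$, and the map of Theorem \ref{main} sends a Laurent polynomial to its polar part.
\end{example}

\begin{remark}
For any $\D$-module $M$, graded or not, with $t=\dim_kH^n_{dR}(M)<\infty$, the equality \eqref{max} holds if and only if the projection $M\to M/\partial M$ is continuous. The proof above gives one direction. For the other, a $\D$-linear surjection $\varphi:M\to E^t$ induces an isomorphism $M/\partial M\to(E/\partial E)^t$, so $\ker\varphi\subseteq\partial M$; and each $m$ satisfies $\fm^Nm\subseteq\ker\varphi$ for large $N$.
\end{remark}

\section{The formal power series case}\label{powerseries}

In this section $R=k[[x_1,\ldots,x_n]]$. Proposition \ref{key} remains true. The only further point to check is that $\Phi_\pi$ commutes with power series as well as polynomials. Given $m$, choose $N$ with $\pi(\fm^Nm)=0$. Every power series is a polynomial plus some $h\in\fm^N$, and $\Phi_\pi(hm)=0=h\Phi_\pi(m)$, because $h$ kills $e_\alpha$ for $|\alpha|<N$.

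Let $\sigma:E\to k$ be the residue map, which takes the coefficient of $e_0$. It is continuous and vanishes on $\partial E$.

\begin{lem}\label{pairing}
For every finitely generated $\D$-module $M$, the map
\[
H^n_{dR}(M)\to\Hom_\D(M,E)^\vee,\qquad[m]\mapsto\bigl(\varphi\mapsto\sigma\varphi(m)\bigr)
\]
is an isomorphism.
\end{lem}

\begin{proof}
The map is natural in $M$, and both sides are additive right exact functors. The ring $\D$ is left Noetherian, since its associated graded ring for the order filtration is a polynomial ring over $R$. So $M$ is finitely presented, and it is enough to treat $M=\D$. From $\D=\bigoplus_\alpha\partial^\alpha R$ we get $H^n_{dR}(\D)\cong R$, and the map becomes $R\to E^\vee$, $f\mapsto(\eta\mapsto\sigma(f\eta))$. This is bijective because $\sigma(fe_\alpha)$ is the coefficient of $x^\alpha$ in $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
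The condition $s\leq\dim_kH^n_{dR}(M)$ is necessary, as in Theorem \ref{main}. If it holds, Lemma \ref{pairing} provides linearly independent $\varphi_1,\ldots,\varphi_s\in\Hom_\D(M,E)$ and shows that $\pi=(\sigma\varphi_1,\ldots,\sigma\varphi_s):M\to k^s$ is surjective. The map $\pi$ is continuous and vanishes on $\partial M$, so $\Phi_\pi:M\to E^s$ is a $\D$-linear surjection.
\end{proof}

\section{The other de Rham cohomology spaces}\label{other}

We return to $R=k[x_1,\ldots,x_n]$, keep the residue map $\sigma$, and grade $E$ by $\deg e_\alpha=-n-|\alpha|$. We write $\grHom$ for finite sums of homogeneous maps, $\grExt$ for its derived functors, and $\DD(M)=\grHom_R(M,E)$. The spaces $H^i_{dR}(M)$ are the cohomology of the complex $M\otimes\Omega^\bullet_R$ with differential $d(m\,dx_J)=\sum_j\partial_jm\,dx_j\wedge dx_J$.

For a graded $k$-space $V$, let $V^*=\bigoplus_l(V_l)^\vee$ be the space of functionals that vanish on all but finitely many $V_l$. This functor is exact on homogeneous maps, and $V^*=V^\vee$ when $V$ is finite-dimensional.

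\begin{lem}\label{functionals}
For a graded $\D$-module $M$, the rule $\varphi\mapsto\sigma\varphi$ gives natural isomorphisms $\DD(M)\cong M^*$ and $\grHom_\D(M,E)\cong H^n_{dR}(M)^*$.
\end{lem}

\begin{proof}
If $\varphi\in\DD(M)$ has degree $l$, then $\sigma\varphi\in(M_{-n-l})^\vee$. Conversely, any $\lambda\in(M_{-n-l})^\vee\subseteq M^*$ is continuous, and $\Phi_\lambda:M\to E$ is $R$-linear of degree $l$. We have $\sigma\Phi_\lambda=\lambda$, and $\Phi_{\sigma\varphi}=\varphi$ because $\eta=\sum_\alpha\sigma(x^\alpha\eta)e_\alpha$ for all $\eta\in E$. Finally, if $\varphi$ is $\D$-linear then $\sigma\varphi$ vanishes on $\partial M$, and Proposition \ref{key} gives the converse.
\end{proof}

The next statement contains \cite[Theorems 3.11 and 5.3]{SZ}. The proof of (a) is a condensed form of the one given there. In (b), a free resolution replaces the $\delta$-functors and spectral sequence of \cite{SZ}; resolutions are used in a similar way in \cite[\S 3]{Lyu} and \cite[\S 4]{SZ2}.

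\begin{thm}\label{duality}
Let $M$ be a graded $\D$-module.
\begin{enumerate}[(a)]
\item $\DD(M)$ is naturally a graded $\D$-module, and $H^i_{dR}(\DD(M))\cong H^{n-i}_{dR}(M)^*$ for all $i$.
\item $\grExt^i_\D(M,E)\cong H^{n-i}_{dR}(M)^*$ for all $i$. If $M$ is finitely generated, the same holds for $\Ext^i_\D(M,E)$.
\end{enumerate}
In particular, these spaces are $k$-dual to $H^{n-i}_{dR}(M)$ whenever the latter is finite-dimensional.
\end{thm}

\begin{proof}
(a) Identify $\DD(M)$ with $M^*$. The operators $x_j\lambda=\lambda\circ x_j$ and $\partial_j\lambda=-\lambda\circ\partial_j$ have degrees $1$ and $-1$ and satisfy the defining relations of $\D$. (This is the structure used in \cite{SZ}.) For $|I|=i$ and $|J|=n-i$, set
\[
\langle\lambda\,dx_I,\,m\,dx_J\rangle=\lambda(m)\,dx_I\wedge dx_J\in k\,dx_1\wedge\cdots\wedge dx_n\cong k.
\]
This pairing identifies $M^*\otimes\Omega^i_R$ with $(M\otimes\Omega^{n-i}_R)^*$. Moving $dx_j$ past $dx_I$ gives $\langle d\omega,\xi\rangle=(-1)^{i+1}\langle\omega,d\xi\rangle$ for an $i$-form $\omega$ and an $(n-i-1)$-form $\xi$. So the two de Rham complexes are dual up to sign, and (a) follows from the exactness of $(-)^*$.

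(b) Let $F_\bullet\to M$ be a graded free resolution over $\D$. Lemma \ref{functionals} gives $\grHom_\D(F_\bullet,E)\cong(F_\bullet/\partial F_\bullet)^*$. As a left module over $S=k[\partial_1,\ldots,\partial_n]$, the ring $\D$ is free on the $x^\alpha$. Hence the $i$th homology of $F_\bullet/\partial F_\bullet=k\otimes_SF_\bullet$ is $\Tor_i^S(k,M)$. Computing this instead from the Koszul resolution of $k=S/(\partial_1,\ldots,\partial_n)$ gives $H^{n-i}_{dR}(M)$, up to a degree shift \cite[\S 4.5]{Wei}. If $M$ is finitely generated, we can take each $F_j$ of finite rank, and then $\grHom_\D(F_\bullet,E)=\Hom_\D(F_\bullet,E)$.
\end{proof}

\begin{remark}
The introduction of \cite{SZ} states $\Ext^i_\D(M,E)\cong H^{n-i}_{dR}(M)^\vee$ with the finiteness hypothesis placed on $H^i_{dR}(M)$. The index should be $n-i$, as above. Indeed, for $n\geq1$, $M=\D$ and $i=0$, we have $H^0_{dR}(\D)=0$, but $\Hom_\D(\D,E)=E$ has countable dimension and $H^n_{dR}(\D)^\vee\cong R^\vee$ does not.
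\end{remark}

\end{document}
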